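\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Almost sure approximation of the squarefree flow\\ by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta(x)$ be the error term in the counting function of a random point of the squarefree flow. We prove that $\Delta$ can be coupled with a fractional Brownian motion of Hurst index $1/4$ with almost sure error
$$
x^{1/4}\exp\big(-c\sqrt{\log x\log\log x}\big),
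$$
and that this is optimal apart from the value of $c>0$. We deduce the exact law of the iterated logarithm for $\Delta$. We also prove such a law for the squarefree numbers that follow almost any integer.
\end{abstract}

\section{Introduction}
This article concerns the long-term fluctuations of the squarefree numbers, seen from a random starting point. Let $\omega=(\omega_p)_p$ be distributed according to the Haar probability measure $\PP$ on $\prod_p\mathbb Z/p^2\mathbb Z$. Put $\eta(n)=1$ if $n+\omega_p\not\equiv0\pmod{p^2}$ for every prime $p$, and $\eta(n)=0$ otherwise. When $\omega$ is the image of an integer $m$, we have $\eta(n)=\mu^2(m+n)$. By a theorem of Mirsky \cite{Mirsky}, the law of $(\eta(n))_n$ is the limiting law of $(\mu^2(m+n))_n$ for $m$ uniform in $[1,X]$. With the shift, this measure defines the \emph{squarefree flow}, an ergodic system of zero entropy and pure point spectrum (see Sarnak \cite{Sarnak} and Cellarosi--Sinai \cite{CS}). We study its centred ergodic sums
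$$
\Delta(x):=\sum_{n\leqslant x}\eta(n)-\frac{6}{\pi^2}x .
$$

We write $\log_k$ for the $k$th iterate of the logarithm. For a sum of $x$ independent signs, Khinchine's law of the iterated logarithm gives the almost sure maximal order $\sqrt{2x\log_2x}$. This law and its refinements follow from strong approximation: Koml\'os--Major--Tusn\'ady \cite{KMT} coupled the sum with a Brownian motion so that the two differ by $O(\log x)$, which is optimal.

The values $\eta(n)$ are strongly dependent, and their sums are much smaller. Hall \cite{Hall1} proved in 1982 that
$$
\E\big[\Delta(x)^2\big]\sim A\sqrt x,\qquad A:=\frac{\zeta(3/2)}{\pi}\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big).
$$
He later bounded the $k$th moment by $O_k(x^{(k-1)/2})$ in \cite{Hall2}, and Nunes \cite{Nunes} reduced this to $O_{k,\varepsilon}(x^{k/4+\varepsilon})$. Gorodetsky--Matom\"aki--Radziwi\l\l--Rodgers \cite{GMRR} conjectured that the scaling limit is fractional Brownian motion of Hurst index $1/4$. We normalise it as the continuous centred Gaussian process $W$ with
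$$
W(0)=0,\qquad \E\big[(W(x)-W(y))^2\big]=A\sqrt{|x-y|}.
$$
Gorodetsky--Mangerel--Rodgers \cite{GMR} proved that every fixed moment is asymptotically Gaussian, and obtained convergence in distribution to $W$ for intervals of length $X^{o(1)}$. They also raised the problem of understanding such functional limit theorems for the underlying ergodic processes \cite[Section 1.3]{GMR}.

These results concern one scale at a time. For an individual path, the moments in \cite{GMR} and the Borel--Cantelli lemma give $\Delta(x)\ll x^{1/4}(\log x)^{\varepsilon}$ almost surely. To our knowledge, neither the true maximal order nor any pathwise approximation was known. Our main result solves the strong approximation problem for the squarefree flow. Set
$$
L(x):=\exp\sqrt{\log x\log_2x}\qquad(x\geqslant16).
$$

\begin{theorem}\label{main}
\textup{(i)} There is a coupling of $\Delta$ and $W$ such that, almost surely, for all large $x$,
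$$
\sup_{t\leqslant x}|\Delta(t)-W(t)|\leqslant x^{1/4}L(x)^{-1/1200}.
$$
\textup{(ii)} For every coupling of $\Delta$ and $W$, almost surely, for all large $x$,
$$
\sup_{t\leqslant x}|\Delta(t)-W(t)|\geqslant x^{1/4}L(x)^{-2}.
$$
\end{theorem}

Thus no coupling saves a power of $x$, although each fixed moment is Gaussian with a power-saving error. We have not optimised the two exponents of $L(x)$. Part (i) gives the law of the iterated logarithm together with its second term.

\begin{cor}\label{lil}
Fix $\lambda\in\mathbb R$ and a sign. The probability that
$$
\pm\Delta(x)>x^{1/4}\sqrt{A(2\log_2x+\lambda\log_3x)}
$$
for arbitrarily large $x$ is $1$ if $\lambda\leqslant5$, and $0$ if $\lambda>5$. In particular, almost surely,
$$
\limsup_{x\to\infty}\frac{\pm\Delta(x)}{x^{1/4}\sqrt{\log_2x}}=\sqrt{2A}.
$$
\end{cor}

The integers form a $\PP$-null set, so these statements say nothing about $\omega=0$, that is, about the classical error term for squarefree numbers. The method does apply to almost all integer starting points, in a long range of lengths.

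\begin{theorem}\label{integers}
Let $Y=Y(X)\to\infty$ with $\log Y\log_2Y=o(\log X)$. For each sign, all but $o(X)$ integers $m\leqslant X$ satisfy
$$
\max_{1\leqslant x\leqslant Y}\ \frac{\pm1}{x^{1/4}}\bigg(\sum_{m<n\leqslant m+x}\mu^2(n)-\frac{6}{\pi^2}x\bigg)=(1+o(1))\sqrt{2A\log_2Y}.
$$
\end{theorem}

\section{Sketch of the proof}
Fourier expansion writes $\Delta(x)$ as a sum of orthogonal terms $Z_d(x)$, where $d$ is squarefree and $Z_d(x)$ depends only on the $\omega_p$ with $p\mid d$. The terms with $d$ near $\sqrt x$ carry the variance. Grouping them by the largest prime factor of $d$ produces a martingale. Harper \cite{Harper} used this filtration for random multiplicative functions. In that setting, Caich \cite{Caich} combined it with the test points of Lau--Tenenbaum--Wu \cite{LTW} and with a truncation of the martingale according to its conditional variance. We use a matrix form of this truncation.

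The fluctuations of the conditional covariance are governed by the relations
$$
\frac{a_1}{d_1^2}+\frac{a_2}{d_2^2}+\frac{a_3}{d_3^2}+\frac{a_4}{d_4^2}\in\mathbb Z,
$$
which have few non-diagonal solutions (Lemma \ref{count}). We then add a small Gaussian noise at each test point and compare with $W$ in total variation. The comparison does not depend on the dimension (Lemma \ref{lindeberg}), so it applies simultaneously to all test points beyond a given one. A maximal coupling now gives Theorem \ref{main}(i).

The rate comes from friable values of $d$. Those composed of primes up to about $L(x)^{1/2}$ carry a proportion at least $L(x)^{-1+o(1)}$ of the variance. Their contribution to the path has only $\exp(L(x)^{1/2+o(1)})$ possible shapes. The path of $\Delta$ correlates with one of these shapes, and the path of $W$ correlates with none. This gives Theorem \ref{main}(ii).

Finally, the total variation bound controls moments of growing order. These can be transferred to the integers, which proves Theorem \ref{integers}.

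\section{Preliminary results}
\subsection{Notation}
The letter $p$ denotes a prime and $d$ a squarefree positive integer. We write $P(d)$ for the largest prime factor of $d$, $\nu(d)$ for its number of prime factors, and $e(t):={\rm e}^{2\pi it}$. The symbols $\PP_X$ and $\E_X$ refer to the case where $\omega$ is the image of a uniformly chosen integer in $[1,X]$, with $X$ an integer. Under $\PP$, the process $\Delta$ has stationary increments on the integers.

Let $\Theta\subset\mathbb Q/\mathbb Z$ be the group of fractions with cubefree denominator. For $\theta\in\Theta$, let $d(\theta)$ be the product of the primes dividing its denominator, and write
$$
\theta=a(\theta)/d(\theta)^2,\qquad -d(\theta)^2/2<a(\theta)\leqslant d(\theta)^2/2 .
$$
Set $\chi_\theta(\omega):=e(m\theta)$, where $m\equiv\omega_p\pmod{p^2}$ for all $p\mid d(\theta)$. The characters $\chi_\theta$ form an orthonormal basis of $L^2(\PP)$. Each is a product of non-trivial characters of the coordinates $\omega_p$ with $p\mid d(\theta)$.

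We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\preceq$ for the positive semidefinite order. The centred Gaussian measure with covariance $R$ is $\gamma_R$, and $\TV$ is the total variation distance between laws.

\subsection{Known tools}
\begin{lemma}\label{moments}
There is $\kappa\in(0,1/2)$ such that, for all integers $h\geqslant1$ and each fixed even $k\geqslant2$,
$$
\E[\Delta(h)^2]=A\sqrt h+O(h^{1/2-\kappa}),\qquad \E[\Delta(h)^k]\ll_kh^{k/4}.
$$
The same estimates hold for $\E_X$, uniformly for $h\leqslant X^{1/(4k)}$.
\end{lemma}
\begin{proof}
For $\E_X$, see \cite[Theorem 1.1]{GMR}. Let $X\to\infty$ to obtain the estimates for $\E$.
\end{proof}

\begin{lemma}\label{chain}
Let $k\geqslant8$. If $\E|S(u)-S(v)|^k\leqslant C|u-v|^{k/4}$ for all integers $0\leqslant u,v\leqslant H$, then
$\E\max_{0\leqslant u\leqslant H}|S(u)-S(0)|^k\ll_kCH^{k/4}$.
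\end{lemma}
\begin{proof}
Split $[0,u]$ into dyadic intervals of distinct lengths. The $L^k$ norm of the maximum is at most $\sum_{2^j\leqslant H}(H2^{-j}C2^{jk/4})^{1/k}\ll C^{1/k}H^{1/4}$.
\end{proof}

\begin{lemma}\label{friable}
The number of integers up to $t$ with no prime factor exceeding $L(t)$ is $tL(t)^{-1/2+o(1)}$.
\end{lemma}
\begin{proof}
This is a special case of the estimate of Canfield--Erd\H os--Pomerance \cite{CEP}.
\end{proof}

\begin{lemma}[Maximal coupling]\label{coupling}
Let $(T_i)$ and $(T_i')$ be sequences of real random variables with $\TV((T_i)_{i\geqslant n},(T_i')_{i\geqslant n})\to0$ as $n\to\infty$. They can be coupled so that, almost surely, $T_i=T_i'$ for all large $i$.
\end{lemma}
\begin{proof}
See Goldstein \cite{Goldstein}.
\end{proof}

\begin{lemma}\label{test}
Let $\varphi$ be positive and increasing to infinity. The probability that $W({\rm e}^t)>\sqrt A\,{\rm e}^{t/4}\varphi(t)$ for arbitrarily large $t$ is $0$ or $1$ according as $\int^\infty\varphi(t)^3{\rm e}^{-\varphi(t)^2/2}\,{\rm d}t$ converges or diverges.
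\end{lemma}
\begin{proof}
The process $A^{-1/2}{\rm e}^{-t/4}W({\rm e}^t)$ is stationary. Its covariance is $1-\frac12|t|^{1/2}+o(|t|^{1/2})$ near $0$ and decays exponentially at infinity. The assertion is the theorem of Qualls--Watanabe \cite{QW} for this process.
\end{proof}

\begin{lemma}\label{hyper}
Let $F=\sum_dF_d$ be a finite sum of real functions, where $F_d$ depends only on the $\omega_p$ with $p\mid d$ and has mean zero in each of them. For $k\geqslant2$,
$$
\|F\|_k^2\leqslant\sum_d(k-1)^{\nu(d)}\|F_d\|_\infty^2 .
$$
\end{lemma}
\begin{proof}
We induct on the number of primes involved. Fix one of them, $p$, and put $F'=\sum_{p\nmid d}F_d$ and $F''=F-F'$. Since $\E[F''\mid F']=0$, Rio's inequality \cite[Proposition 2.1]{Rio} gives $\|F\|_k^2\leqslant\|F'\|_k^2+(k-1)\|F''\|_k^2$. Apply the induction hypothesis to $F'$, and to $F''$ for each fixed value of $\omega_p$.
\end{proof}

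\begin{lemma}\label{gauss}
If $R$ is symmetric and $\|R-I\|_{\HS}\leqslant1/2$, then $\TV(\gamma_R,\gamma_I)\leqslant\|R-I\|_{\HS}$.
\end{lemma}
\begin{proof}
If $r_j$ are the eigenvalues of $R-I$, the relative entropy is $\frac12\sum(r_j-\log(1+r_j))\leqslant\frac12\sum r_j^2$. Use Pinsker's inequality.
\end{proof}

\subsection{New tools}
The first lemma is a form of Lindeberg's method. Smoothing by the unused part of the conditional variance appears in Bolthausen \cite{Bolthausen}. Related couplings for vector martingales are given by Cattaneo--Masini--Underwood \cite{CMU}. We need a total variation bound with an absolute constant.

\begin{lemma}\label{lindeberg}
Let $\xi_1,\dots,\xi_n$ be bounded martingale differences in $\mathbb R^r$ for a filtration $(\mathcal G_k)$. Put $S=\sum_k\xi_k$ and $V=\sum_k\E[\xi_k\xi_k^{\mathsf T}\mid\mathcal G_{k-1}]$. Let $G$ have law $\gamma_\Sigma$, and let $N$ have law $\gamma_I$ and be independent of $S$ and $G$. Then
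$$
\TV(S+N,G+N)\ll\sum_k\E|\xi_k|^3+\E\|V-\Sigma\|_{\HS},
$$
with an implied constant independent of $r$ and $n$.
\end{lemma}
\begin{proof}
Let $V_k$ be the $k$th partial sum of $V$. Put $\tilde\xi_k=\xi_k$ if $V_k\preceq\Sigma+I/2$, and $\tilde\xi_k=0$ otherwise. This condition is $\mathcal G_{k-1}$-measurable, and once it fails it fails at all later times. Hence the $\tilde\xi_k$ are martingale differences. Their partial sums $\tilde S_k$ have predictable covariances $\tilde V_k\preceq\Sigma+I/2$. On the event $\mathcal E=\{\|V-\Sigma\|_{\HS}\leqslant1/2\}$ we have $\tilde S_n=S$ and $\tilde V_n=V$.

Let $f:\mathbb R^r\to[0,1]$ be measurable, and define
$$
R_k:=\Sigma+I-\tilde V_k\succeq I/2,\qquad F_k(z):=\int f(z+w)\,\gamma_{R_k}({\rm d}w).
$$
The function $F_k$ is $\mathcal G_{k-1}$-measurable. It is the convolution of a $[0,1]$-valued function with $\gamma_{I/2}$, so its third derivative along any unit vector is bounded by an absolute constant. With $C_k=\tilde V_k-\tilde V_{k-1}$, we have
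$$
F_k(\tilde S_k)-F_{k-1}(\tilde S_{k-1})=F_k(\tilde S_{k-1}+\tilde\xi_k)-\int F_k(\tilde S_{k-1}+w)\,\gamma_{C_k}({\rm d}w).
$$
Expand both terms about $\tilde S_{k-1}$ and condition on $\mathcal G_{k-1}$. The terms of order at most two cancel. Moreover,
$$
\int|w|^3\gamma_{C_k}({\rm d}w)\leqslant3(\tr C_k)^{3/2}\leqslant3\,\E\big[|\xi_k|^3\mid\mathcal G_{k-1}\big].
$$
Summing over $k$ gives $\E F_n(\tilde S_n)-F_0(0)\ll\sum_k\E|\xi_k|^3$.

Now $F_0(0)=\E f(G+N)$. On $\mathcal E$, Lemma \ref{gauss} shows that $F_n(\tilde S_n)$ differs from $\int f(S+w)\gamma_I({\rm d}w)$ by at most $\|V-\Sigma\|_{\HS}$. The complement of $\mathcal E$ has probability at most $2\E\|V-\Sigma\|_{\HS}$. The lemma follows.
\end{proof}

Call a quadruple of non-zero elements of $\Theta$ \emph{non-diagonal} if its sum is zero but no two of its entries have sum zero. Relations of this kind underlie the moment calculations in \cite{MV,Hall2,Nunes,GMR}. We need a bound for entries of two different sizes.

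\begin{lemma}\label{count}
Let $2\leqslant D_1\leqslant D_2$. Summing over the non-diagonal quadruples with $d(\theta_1),d(\theta_2)\leqslant D_1$ and $d(\theta_3),d(\theta_4)\leqslant D_2$, we have
$$
\sum\frac1{|a(\theta_1)a(\theta_2)a(\theta_3)a(\theta_4)|}\ll_\varepsilon D_1D_2^{9/10+\varepsilon}.
$$
\end{lemma}
\begin{proof}
Write $\theta_i=a_i/d_i^2$. Fix the $a_i$ and the integer $\ell=\sum_ia_i/d_i^2\in[-2,2]$. These choices have total weight $O((\log D_2)^4)$. We show that the number of possible $(d_1,\dots,d_4)$ is both $O(D_2^{9/5+\varepsilon})$ and $O(D_1^2D_2^\varepsilon)$. The geometric mean of these bounds gives the result.

Since $\sum\theta_i=0$, no prime divides exactly one $d_i$. For $S\subset\{1,2,3,4\}$ with $|S|\geqslant2$, let $u_S$ be the product of the primes which divide $d_i$ precisely when $i\in S$. Let $u=u_{\{1,2,3,4\}}$, and let $U$ be the product of the other ten $u_S$. Then $u^4U^2\leqslant d_1d_2d_3d_4\leqslant D_2^4$. Choose a proper subset $S$ for which $u_S$ is largest. The ten variables other than $u_S$ have product at most
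$$
uU^{9/10}\leqslant(u^2U)^{9/10}\leqslant D_2^{9/5},
$$
so there are $O(D_2^{9/5+\varepsilon})$ choices for them. They determine both sums in the equation
$$
\frac1{u_S^2}\sum_{i\in S}\frac{a_i}{(d_i/u_S)^2}=\ell-\sum_{i\notin S}\frac{a_i}{d_i^2}.
$$
The sum on the left is non-zero because $\sum_{i\in S}\theta_i\ne0$. Hence they also determine $u_S$. This proves the first bound.

For the second, fix $d_1$ and $d_2$. Then $a_3/d_3^2+a_4/d_4^2$ is a known non-zero fraction $b/q$ with $|b|\leqslant q\leqslant D_2^4$, and
$$
(bd_3^2-qa_3)(bd_4^2-qa_4)=q^2a_3a_4\neq0 .
$$
The divisor bound leaves $O(D_2^\varepsilon)$ choices for $(d_3,d_4)$.
\end{proof}

\section{Reduction of the problem}
From now on $x$ and $y$ are integers, at least $16$, unless stated otherwise.

\subsection{Fourier expansion and truncation}
The indicator of $n+\omega_p\not\equiv0\pmod{p^2}$ equals $1-p^{-2}\sum_{b\bmod p^2}e(b(n+\omega_p)/p^2)$. Multiplying over $p$ and summing over $n$, we obtain in $L^2(\PP)$
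$$
\Delta(x)=\sum_{d>1}Z_d(x),\qquad Z_d(x):=\sum_{d(\theta)=d}c_x(\theta)\chi_\theta,
$$
where, for $d(\theta)=d$,
$$
c_x(\theta):=\frac{\mu(d)}{d^2}\prod_{p\nmid d}\Big(1-\frac1{p^2}\Big)\sum_{n\leqslant x}e(n\theta).
$$
The $Z_d(x)$ are real, and
\begin{equation}\label{coef}
|c_x(\theta)|\leqslant\min\Big(\frac1{|a(\theta)|},\frac x{d^2}\Big),\qquad \E[Z_d(x)^2]\ll\min\Big(1,\frac x{d^2}\Big).
\end{equation}
Given a level $D(x)$ with $\sqrt x\leqslant D(x)\leqslant x^{0.51}$, we set
$$
Z(x):=\sum_{1<d\leqslant D(x)}Z_d(x).
$$
Orthogonality and \eqref{coef} give
\begin{equation}\label{trunc}
\E\big[(\Delta(x)-Z(x))^2\big]\ll\frac x{D(x)},\qquad \big|\E[Z(x)Z(y)]\big|\leqslant\sum_{d\leqslant D(x)}\sum_{a\ne0}\frac1{a^2}\ll D(x).
\end{equation}

\subsection{Test points}
For $i\geqslant2$, let $x_i$ be the least integer with $L(x_i)\geqslant i^{72}$. Since ${\rm d}\log x/{\rm d}\log L(x)\leqslant2\log L(x)$, we have
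\begin{equation}\label{gaps}
x_{i+1}-x_i\ll\frac{x_i\log i}{i},\qquad L(x)\asymp i^{72}\quad(x_i\leqslant x\leqslant x_{i+1}).
\end{equation}
Let $(N_x)$ be independent standard Gaussian variables, independent of everything else. Put
$$
s(x):=x^{1/4}L(x)^{-1/36},\qquad\delta:=\min(1/100,\kappa/3).
$$

\begin{prop}\label{tails}
Take $D(x)=x^{1/2+\delta}$. For $n\geqslant2$,
$$
\TV\Big(\big(Z(x_i)+s(x_i)N_{x_i}\big)_{i\geqslant n},\ \big(W(x_i)+s(x_i)N_{x_i}\big)_{i\geqslant n}\Big)\ll\frac1n .
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}, assuming Proposition \ref{tails}]
Couple the two sequences by Lemma \ref{coupling}. Using regular conditional distributions, extend this to a coupling of $(\omega,N)$ with $(W,N')$, where $N'$ is a second copy of the noise. Almost surely, for all large $i$, we have $|N_{x_i}|,|N'_{x_i}|\leqslant i$ and
$$
|Z(x_i)-W(x_i)|=s(x_i)|N_{x_i}-N'_{x_i}|\leqslant2x_i^{1/4}/i .
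$$
By \eqref{trunc}, the probability that $|\Delta(x_i)-Z(x_i)|>x_i^{1/4}/i$ is $O(i^2x_i^{-\delta})$. By Lemmas \ref{moments} and \ref{chain} with $k=8$, and by \eqref{gaps},
$$
\PP\Big[\max_{x_i\leqslant x\leqslant x_{i+1}}|\Delta(x)-\Delta(x_i)|>x_i^{1/4}i^{-1/16}\Big]\ll\frac{(\log i)^2}{i^{3/2}}.
$$
The same bound holds for $W$. All these probabilities are summable. The Borel--Cantelli lemma and \eqref{gaps} therefore give, almost surely,
$$
\Delta(x)-W(x)\ll x^{1/4}L(x)^{-1/1152}.
$$
This extends to real $x$. Indeed, $\Delta$ varies by $O(1)$ on $[n,n+1]$, and $W$ almost surely varies by $O(n^{1/7})$ there, because $\sup_{[0,1]}|W|$ has a finite eighth moment. The function $x^{1/4}L(x)^{-1/1152}$ eventually increases to infinity, so the assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lil}]
Let $\varphi(t)=\sqrt{2\log t+\lambda\log_2t}$. In the coupling above, $\Delta({\rm e}^t)-W({\rm e}^t)=o({\rm e}^{t/4}/\varphi(t))$. Apply Lemma \ref{test} to $\pm W$, with each of the functions $\varphi+1/\varphi$ and $\varphi-1/\varphi$. In both cases the integrand is $\asymp t^{-1}(\log t)^{(3-\lambda)/2}$, so the integral diverges exactly when $\lambda\leqslant5$.
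\end{proof}

\section{Upper bound of the total variation distance}
\subsection{Setting up the martingale}
Until the last proof of this section, $D(x)\in[\sqrt x,x^{0.51}]$ is arbitrary. Let $\mathcal F_p$ be generated by the $\omega_q$ with $q<p$, and define
$$
M_p(x):=\sum_{\substack{d\leqslant D(x)\\P(d)=p}}Z_d(x),\qquad v_p(x):=\E[M_p(x)^2],\qquad V(x,y):=\sum_p\E[M_p(x)M_p(y)\mid\mathcal F_p].
$$
Then $\E[M_p(x)\mid\mathcal F_p]=0$ and $Z(x)=\sum_pM_p(x)$. We also have $\sum_pv_p(x)\ll\sqrt x$ and $\E V(x,y)=\E[Z(x)Z(y)]$.

\subsection{Bounding $v_p(x)$ and $\Var V(x,y)$}
\begin{lemma}\label{vp}
Uniformly in $p$, we have $v_p(x)\ll\sqrt x\,L(x)^{-1/3}$.
\end{lemma}
\begin{proof}
Let $n_p(t)$ count the $d\leqslant t$ with $P(d)=p$. Use $n_p(t)\leqslant t/p$ when $p>L(t)$, and Lemma \ref{friable} otherwise. This gives $n_p(t)\leqslant tL(t)^{-1/2+o(1)}$. Since $L(\sqrt x)=L(x)^{1/\sqrt2+o(1)}$, we get $n_p(t)\ll tL(x)^{-1/3}$ for $t\geqslant\sqrt x$. By \eqref{coef},
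$$
v_p(x)\ll\sum_{P(d)=p}\min\Big(1,\frac x{d^2}\Big)=2x\int_{\sqrt x}^\infty\frac{n_p(t)}{t^3}\,{\rm d}t\ll\sqrt x\,L(x)^{-1/3}.
$$
\end{proof}

\begin{lemma}\label{variance}
For $x\leqslant y$,
$$
\Var V(x,y)\ll\sqrt{xy}\,L(y)^{-1/3},\qquad\sum_p\E|M_p(x)|^3\ll x^{3/4}L(x)^{-1/6}.
$$
\end{lemma}
\begin{proof}
Suppose that $P(d(\theta))=P(d(\theta'))=p$. Then $\E[\chi_\theta\chi_{\theta'}\mid\mathcal F_p]$ equals $\chi_{\theta+\theta'}$ if $p\nmid d(\theta+\theta')$, and vanishes otherwise. The terms with $\theta+\theta'=0$ make up $\E V(x,y)$. Hence
$$
\Var V(x,y)\leqslant\sum|c_x(\theta_1)c_x(\theta_2)c_y(\theta_3)c_y(\theta_4)|,
$$
where the sum is over quadruples of non-zero elements with sum zero such that
$$
d(\theta_1),d(\theta_2)\leqslant D(x),\quad d(\theta_3),d(\theta_4)\leqslant D(y),\quad P(d(\theta_1))=P(d(\theta_3)),\quad\theta_1+\theta_3\ne0.
$$
The terms with $\theta_2=-\theta_1$ contribute at most $\sum_pv_p(x)v_p(y)$. By the Cauchy--Schwarz inequality, so do those with $\theta_4=-\theta_1$. This sum is $\ll\sqrt{xy}\,L(y)^{-1/3}$ by Lemma \ref{vp}. The remaining quadruples are non-diagonal. By \eqref{coef} and Lemma \ref{count}, they contribute
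$$
\ll x^{0.51}y^{0.46}\leqslant\sqrt{xy}\,y^{-0.03}.
$$
This proves the first estimate.

Similarly, the three pairings contribute at most $3v_p(x)^2$ to $\E[M_p(x)^4]$, and each non-diagonal quadruple occurs for at most one $p$. Thus
$$
\sum_p\E[M_p(x)^4]\ll\sum_pv_p(x)^2+x^{0.97}\ll xL(x)^{-1/3}.
$$
The second estimate follows by the Cauchy--Schwarz inequality and $\sum_pv_p(x)\ll\sqrt x$.
\end{proof}

\subsection{Comparison with a Gaussian vector}
\begin{prop}\label{compare}
Let $\mathcal X$ be a finite set of integers, each at least $16$, and let $(G(x))_{x\in\mathcal X}$ be a centred Gaussian vector. Put $\Lambda=\sum_{x\in\mathcal X}L(x)^{-1/36}$. The total variation distance between $(Z(x)+s(x)N_x)_{x\in\mathcal X}$ and $(G(x)+s(x)N_x)_{x\in\mathcal X}$ is
$$
\ll\Lambda+\sum_{x,y\in\mathcal X}\frac{\big|\E[Z(x)Z(y)]-\E[G(x)G(y)]\big|}{s(x)s(y)}.
$$
\end{prop}
\begin{proof}
We may assume $\Lambda\leqslant1$. Apply Lemma \ref{lindeberg} to $\xi_p=(M_p(x)/s(x))_{x\in\mathcal X}$, with $\Sigma$ the covariance of $(G(x)/s(x))_{x\in\mathcal X}$. Minkowski's inequality and Lemma \ref{variance} give
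$$
\Big(\sum_p\E|\xi_p|^3\Big)^{1/3}\leqslant\sum_{x\in\mathcal X}\frac1{s(x)}\Big(\sum_p\E|M_p(x)|^3\Big)^{1/3}\ll\Lambda .
$$
For $x\leqslant y$, Lemma \ref{variance} also gives
$$
\frac{\E|V(x,y)-\E V(x,y)|}{s(x)s(y)}\ll\frac{(L(x)L(y))^{1/36}}{L(y)^{1/6}}\leqslant(L(x)L(y))^{-1/36}.
$$
These terms sum to $O(\Lambda^2)$. To conclude, bound the Hilbert--Schmidt norm by the sum of the absolute values of the entries.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tails}]
Now $D(x)=x^{1/2+\delta}$. We claim that, for $x\leqslant y$,
\begin{equation}\label{cov}
\E[Z(x)Z(y)]-\E[W(x)W(y)]\ll(xy)^{1/4}y^{-\delta/4}.
\end{equation}
Suppose first that $x<y^{1-8\delta}$. We have $0\leqslant\E[W(x)W(y)]\leqslant A\sqrt x$. By \eqref{trunc}, both covariances are therefore $\ll x^{1/2+\delta}\leqslant(xy)^{1/4}y^{-\delta}$.

Suppose next that $x\geqslant y^{1-8\delta}$. By \eqref{trunc}, replacing $Z$ with $\Delta$ changes the covariance by $O((xy)^{1/4}x^{-\delta/2})$, which is admissible. By stationarity of the increments and Lemma \ref{moments},
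$$
\E[\Delta(x)\Delta(y)]-\E[W(x)W(y)]\ll y^{1/2-\kappa}\leqslant(xy)^{1/4}y^{2\delta-\kappa}.
$$
Since $\kappa\geqslant3\delta$, this proves \eqref{cov}.

Apply Proposition \ref{compare} with $G=W$ and $\mathcal X=\{x_n,\dots,x_{n'}\}$. Then $\Lambda\ll1/n$. Since $y^{-\delta/4}\ll L(y)^{-1/6}$, the double sum is $O(\Lambda^2)$ by \eqref{cov}. The resulting bound $O(1/n)$ is uniform in $n'$. The distance between the infinite sequences is the supremum of the distances between their finite marginals, so the proof is complete.
\end{proof}

\section{Bounding the error from below}
We prove Theorem \ref{main}(ii). Fix any coupling of $\Delta$ and $W$. After enlarging the probability space, we may assume that it carries $\omega$. Let $h$ be a large power of $2$, and write
$$
L=L(h),\qquad J=\lceil L^2\rceil,\qquad u=\Big\lfloor\sqrt{\log h/\log_2h}\Big\rfloor,\qquad z=(2h)^{1/(2u)}=L^{1/2+o(1)}.
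$$
Define vectors $w,\rho\in\mathbb R^J$ by $w_j=W(jh)-W((j-1)h)$ and
$$
\rho_j=\Delta(jh)-\Delta((j-1)h)=\sum_{\theta\ne0}c_h(\theta)e((j-1)h\theta)\chi_\theta .
$$
Let $\zeta_j$ be the part of this sum with $d(\theta)\leqslant h^{0.51}$, and let $\sigma_j$ be the part of $\zeta_j$ with $P(d(\theta))\leqslant2z$. Set
$$
Q:=\E|\sigma|^2=\E\langle\zeta,\sigma\rangle=J\,\E[\sigma_1^2].
$$

\begin{lemma}\label{Q}
We have $Q/J\geqslant\sqrt h\,L^{-1+o(1)}$.
\end{lemma}
\begin{proof}
Let $d$ be a product of $u$ distinct primes in $(z,2z]$. Then $2h\leqslant d^2\leqslant4^u\cdot2h$. Hence $d\leqslant h^{0.51}$ and $|c_h(1/d^2)|\gg h/d^2\gg4^{-u}$. By the prime number theorem, the number of such $d$ is at least
$$
\Big(\frac z{2u\log z}\Big)^u=\frac{\sqrt{2h}}{(\log2h)^u}=\sqrt h\,L^{-1+o(1)}.
$$
Since $16^u=L^{o(1)}$, the result follows by orthogonality.
\end{proof}

Let $\Sigma_w,\Sigma_\rho,\Sigma_\zeta,\Sigma_\sigma$ be the covariance matrices of our four vectors. The entries of $\Sigma_w$ are $A\sqrt h\,r(j-l)$, where
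$$
r(n)=\tfrac12\big(|n+1|^{1/2}-2|n|^{1/2}+|n-1|^{1/2}\big),\qquad\sum_{n\in\mathbb Z}|r(n)|=2.
$$
By Lemma \ref{moments}, the entries of $\Sigma_\rho-\Sigma_w$ are $O((Jh)^{1/2-\kappa})$. Since $J=h^{o(1)}$, it follows that
\begin{equation}\label{op}
\Sigma_w\preceq2A\sqrt h\,I,\qquad\Sigma_\sigma\preceq\Sigma_\zeta\preceq\Sigma_\rho\preceq3A\sqrt h\,I .
\end{equation}

\begin{lemma}\label{conc}
Both $\langle\zeta,\sigma\rangle$ and $|\sigma|^2$ have variance $O(\sqrt h\,Q)$.
\end{lemma}
\begin{proof}
Let $F_1,\dots,F_4$ be any coordinates of $\zeta$ or $\sigma$, and expand $\E[F_1F_2F_3F_4]$ in characters. The non-diagonal quadruples contribute $O(h^{0.97})$ by Lemma \ref{count}. A quadruple belonging to two of the three pairings has all its entries equal to $\pm\theta_1$, and such quadruples contribute $O(h^{0.51})$. Hence
$$
\E[F_1F_2F_3F_4]=\E[F_1F_2]\E[F_3F_4]+\E[F_1F_3]\E[F_2F_4]+\E[F_1F_4]\E[F_2F_3]+O(h^{0.97}).
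$$
Since $\E[\zeta_j\sigma_l]=\E[\sigma_j\sigma_l]$, we obtain
\begin{align*}
\Var\langle\zeta,\sigma\rangle&=\tr(\Sigma_\zeta\Sigma_\sigma)+\tr(\Sigma_\sigma^2)+O(J^2h^{0.97}),\\
\Var|\sigma|^2&=2\tr(\Sigma_\sigma^2)+O(J^2h^{0.97}).
\end{align*}
The traces are $O(\sqrt h\,Q)$ by \eqref{op}, and $J^2h^{0.97}\leqslant h\leqslant\sqrt h\,Q$ by Lemma \ref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
The vector $\sigma$ depends only on the $\omega_p$ with $p\leqslant2z$. So, when $\sigma\neq0$, the unit vector $v=\sigma/|\sigma|$ belongs to a deterministic set $\mathcal V$ with
$$
|\mathcal V|\leqslant\prod_{p\leqslant2z}p^2\leqslant\exp(L^{1/2+o(1)}).
$$
Consider the following three events.
\begin{itemize}
\item $\langle\zeta,\sigma\rangle\geqslant Q/2$ and $|\sigma|^2\leqslant4Q$. By Lemmas \ref{Q} and \ref{conc}, this fails with probability $\ll\sqrt h/Q\leqslant L^{-1+o(1)}$.
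\item $|\rho-\zeta|\leqslant h^{1/4}$. By \eqref{trunc} and stationarity, this fails with probability $O(Jh^{-0.01})$.
\item $\langle w,v'\rangle\leqslant h^{1/4}L^{1/3}$ for every $v'\in\mathcal V$. By \eqref{op}, this fails with probability at most $|\mathcal V|\exp(-L^{2/3}/(4A))$.
\end{itemize}
Each event concerns only $\omega$ or only $W$, so these bounds hold for every coupling. They are summable over powers of $2$. Thus, almost surely, all three events hold for every large $h$. Since $\sqrt Q\geqslant h^{1/4}L^{1/2+o(1)}$, we then have
$$
|\rho-w|\geqslant\langle\rho-w,v\rangle\geqslant\frac{\sqrt Q}4-h^{1/4}-h^{1/4}L^{1/3}\geqslant\frac{\sqrt Q}5 .
$$
Some coordinate of $\rho-w$ is therefore at least $\frac15\sqrt{Q/J}$ in absolute value, and
$$
\sup_{t\leqslant Jh}|\Delta(t)-W(t)|\geqslant\frac1{10}\sqrt{Q/J}\geqslant h^{1/4}L^{-1/2+o(1)}.
$$
Given a large real $x$, choose the largest $h$ with $Jh\leqslant x$. Then $h\gg xL(x)^{-2}$, and the last expression is at least $x^{1/4}L(x)^{-1+o(1)}$.
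\end{proof}

\section{Bounding the maximum for almost all integers}
We prove Theorem \ref{integers}. It suffices to take the maximum over integers $x$. In this section $D(x)=\sqrt x(\log x)^{10}$, and $x\geqslant x_*$ for a sufficiently large absolute constant $x_*$. Set
$$
U(x):=\frac{Z(x)}{\sqrt A\,x^{1/4}}.
$$
By Lemma \ref{moments} and \eqref{trunc}, we have $\E[U(x)^2]=1+O((\log x)^{-10})$.

\subsection{Moments of growing order}
\begin{lemma}\label{high}
For even $k\leqslant(\log x)^{1/5}$, we have $\E[U(x)^k]\leqslant2(k-1)!!$.
\end{lemma}
\begin{proof}
Let $T=U(x)+A^{-1/2}L(x)^{-1/36}N_x$. Apply Proposition \ref{compare} with $\mathcal X=\{x\}$, and with $G(x)$ of the same variance as $Z(x)$. It couples $T$ with a centred Gaussian variable $T'$ of variance $1+O((\log x)^{-10})$, in such a way that $\PP[T\ne T']\ll L(x)^{-1/36}$.

By \eqref{coef}, $\|Z_d(x)\|_\infty\ll\log x$ for $d\leqslant D(x)$. Lemma \ref{hyper} gives
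$$
\|U(x)\|_{2k}^2\ll\frac{(\log x)^2}{\sqrt x}\sum_{d\leqslant D(x)}(2k-1)^{\nu(d)}\leqslant(1+\log x)^{2k+12}.
$$
Hence $\E[T^{2k}]\leqslant\exp(O(k^2\log_2x))=L(x)^{o(1)}$. The inequalities of Jensen and Cauchy--Schwarz now yield
$$
\E[U(x)^k]\leqslant\E[T^k]\leqslant\E[T'^k]+\PP[T\ne T']^{1/2}\,\E[T^{2k}]^{1/2}\leqslant(1+o(1))(k-1)!!,
$$
uniformly in $k$.
\end{proof}

\begin{lemma}\label{transfer}
Fix $K>0$ and let $X$ be large. For $k\leqslant K\log_2Y$ and $x,y_1,\dots,y_k\in[x_*,Y]$,
$$
\Big|\E_X\prod_{j\leqslant k}U(y_j)-\E\prod_{j\leqslant k}U(y_j)\Big|\leqslant X^{-1/2},\qquad\E_X\big[(\Delta(x)-Z(x))^2\big]\ll\frac{\sqrt x}{(\log x)^{10}}.
$$
\end{lemma}
\begin{proof}
As a function of the integer $m$, each $U(y_j)$ is a sum of at most $Y$ terms, each bounded by $Y$ and of period at most $Y^2$. The mean of a product of such terms over a full period is its expectation under $\PP$. The first difference is thus at most $2Y^{4k}/X=X^{-1+o(1)}$.

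For the second estimate, expand the square. By Lemma \ref{moments}, replacing $\E_X$ with $\E$ changes the mean of $\Delta(x)^2$ by $O(x^{1/2-\kappa})$. It changes the mean of $Z(x)^2$ by $O(1)$. For the mixed term, the identity $\mu^2(l)=\sum_{q^2\mid l}\mu(q)$ gives, for $n\leqslant X$ and any residue $b$,
$$
\E_X\big[\eta(n)\mathbf 1_{\omega\equiv b\ (\mathrm{mod}\ d^2)}\big]=\E\big[\eta(n)\mathbf 1_{\omega\equiv b\ (\mathrm{mod}\ d^2)}\big]+O(X^{-1/2}).
$$
So the mean of $\Delta(x)Z(x)$ changes by $O(x^5X^{-1/2})=O(1)$. Now use \eqref{trunc}.
\end{proof}

Fix $\varepsilon\in(0,1/4)$. Implied constants below may depend on $\varepsilon$.

\subsection{The upper bound}
Put $t_i=\lceil\exp(i^{1-\varepsilon})\rceil$ and $k_i=2\lceil(1+\varepsilon)\log i\rceil$. Consider large $i$ with $t_i\leqslant Y$. Then
$$
t_{i+1}-t_i\ll t_ii^{-\varepsilon},\qquad k_i\leqslant2\,\frac{1+\varepsilon}{1-\varepsilon}\log_2Y+2 .
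$$
Take a fixed even $k\geqslant8/\varepsilon$. For $y,h\leqslant Y$, Lemma \ref{moments} gives
$$
\E_X[(\Delta(y+h)-\Delta(y))^k]\leqslant2\,\E_{2X}[\Delta(h)^k]\ll h^{k/4}.
$$
Hence, by Lemma \ref{chain},
$$
\PP_X\Big[\max_{t_i\leqslant x\leqslant\min(t_{i+1},Y)}|\Delta(x)-\Delta(t_i)|>t_i^{1/4}\Big]\ll i^{-2}.
$$
Lemmas \ref{high} and \ref{transfer} give
$$
\PP_X\big[|\Delta(t_i)-Z(t_i)|>t_i^{1/4}\big]\ll i^{-2},\qquad
\PP_X\big[|U(t_i)|>\sqrt{k_i}\,\big]\leqslant\frac{3(k_i-1)!!}{k_i^{k_i/2}}\ll i^{-1-\varepsilon}.
$$
Sum these bounds over $i\geqslant i_0$. Outside an event of probability $O(i_0^{-\varepsilon})$, we get
$$
\frac{|\Delta(x)|}{x^{1/4}}\leqslant\Big(2A\,\frac{1+\varepsilon}{1-\varepsilon}\log_2Y\Big)^{1/2}+O(1)\qquad(t_{i_0}\leqslant x\leqslant Y).
$$
For $x<t_{i_0}$ we have $|\Delta(x)|\leqslant t_{i_0}$. Letting $X\to\infty$, then $i_0\to\infty$, and then $\varepsilon\to0$ proves the upper bound.

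\subsection{The lower bound}
Let $y_1,\dots,y_J$ be the powers of $\lceil(\log Y)^{100}\rceil$ in $[\sqrt Y,Y]$, so that $J\asymp\log Y/\log_2Y$. Define
$$
b:=(1-\varepsilon)\sqrt{2\log_2Y},\qquad f(t):=\exp\Big(-\frac{(t-b)^2}{2\varepsilon^2}\Big).
$$
Let $\beta$ be the mean of $f$ under the standard Gaussian law. Then $\beta\gg{\rm e}^{-b^2/2}=(\log Y)^{-(1-\varepsilon)^2}$, so $J\beta\to\infty$.

Write $U_j=\pm U(y_j)$, with the sign fixed in the theorem. For $j\ne l$, \eqref{trunc} shows that $(U_j,U_l)$ has covariance matrix $I+O((\log Y)^{-10})$. Apply Proposition \ref{compare} to $\{y_j,y_l\}$, with $G$ of the same covariance as $Z$. Since $f$ is bounded and Lipschitz, removing the noise costs $O(L(\sqrt Y)^{-1/36})$. With Lemma \ref{gauss}, this gives
\begin{equation}\label{pair}
\E f(U_j)=\beta+O((\log Y)^{-10}),\qquad\E[f(U_j)f(U_l)]=\beta^2+O((\log Y)^{-10}).
\end{equation}

We claim that \eqref{pair} also holds for $\E_X$. Let $k=2\lceil10^6\varepsilon^{-2}\log_2Y\rceil$, and suppose that $|\tau|,|\tau'|\leqslant\sqrt k/100$. Expand $\exp(i\tau U_j+i\tau'U_l)$ to order $k-1$. By Lemmas \ref{high} and \ref{transfer}, its means under $\E_X$ and $\E$ differ by at most
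$$
{\rm e}^{\sqrt k}X^{-1/2}+\frac{5(k-1)!!}{k!}\Big(\frac{\sqrt k}{50}\Big)^k\leqslant{\rm e}^{\sqrt k}X^{-1/2}+5\Big(\frac{\rm e}{50}\Big)^k\ll(\log Y)^{-10}.
$$
Moreover, $f(t)$ is the mean of ${\rm e}^{i\tau(t-b)}$ for a centred Gaussian variable $\tau$ of variance $\varepsilon^{-2}$. The event $|\tau|>\sqrt k/100$ has probability $O((\log Y)^{-10})$. Averaging over $\tau$ and an independent copy $\tau'$, or taking $\tau'=0$, proves the claim.

Since $0\leqslant f\leqslant1$, it follows that under $\PP_X$ the sum $\sum_jf(U_j)$ has mean $J\beta+o(1)$ and variance at most $J\beta+o(1)$. It is therefore at least $1$ with probability $1-o(1)$. On this event $f(U_j)\geqslant1/J$ for some $j$, and so
$$
U_j\geqslant b-\varepsilon\sqrt{2\log J}\geqslant(1-2\varepsilon)\sqrt{2\log_2Y}.
$$
Finally, by Lemma \ref{transfer}, we have $|\Delta(y_j)-Z(y_j)|\leqslant y_j^{1/4}$ for all $j$, outside an event of probability $O(J(\log Y)^{-10})$. Since $\varepsilon$ is arbitrary, Theorem \ref{integers} follows. \hfill$\square$

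\end{document}
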